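\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\def\si{\sigma}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Amin{A^{\min}}
\def\Amax{A^{\max}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\title[Simple $\Z^n$-graded rings and TGWAs]
{Classification of simple $\Z^n$-graded rings with commutative base
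and of simple twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, for every $n$, the graded simple $\Z^n$-graded domains whose
degree zero part is a finitely generated commutative algebra, or more generally
a generically regular commutative noetherian ring. They are described by ideals
attached to periodic half-spaces of $\Z^n$, subject to a convexity condition.
Rings with zero divisors are covered up to graded Morita equivalence.
We deduce a simplicity criterion for twisted generalized Weyl algebras of
arbitrary type. As an application we prove that all $n$-dimensional tori of
automorphisms of the $n$-th Weyl algebra are conjugate in its Picard group.
\end{abstract}
\maketitle

\section{Introduction}
Generalized Weyl algebras (GWAs) were introduced by Bavula \cite{B}. A GWA of
rank one is a $\Z$-graded ring built from a ring $R$, an automorphism of $R$
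and a central element $t$. The first Weyl algebra and the minimal primitive
quotients of $U(\mathfrak{sl}(2))$ are the basic examples. Jordan \cite{J}
determined when a GWA is simple. Bell and Rogalski \cite{BR} later showed that
little else is possible in rank one. Under finiteness assumptions, a simple
$\Z$-graded domain with commutative degree zero part is graded Morita
equivalent to a variant of a GWA in which $t$ is replaced by a pair of ideals.

Several constructions are available in higher rank. Mazorchuk and Turowska
\cite{MT} defined the twisted generalized Weyl algebras (TGWAs). Hartwig
\cite{H1} described their locally finite simple weight modules without proper
inner breaks, and showed that the support of such a module is governed by a
certain subset $\tilde G_\fm$ of $\Z^n$. Hartwig and \"Oinert \cite{HO} studied
simplicity of TGWAs and obtained a criterion in terms of the defining data in
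type $(A_1)^n$. The TGWAs defined by shifts of a polynomial ring were
classified by means of lattice paths in \cite{H2}, \cite{HR}. Further simple
$\Z^n$-graded rings occur among the algebras of torus invariant differential
operators of Musson and Van den Bergh \cite{MV}, and among the higher rank
Bell--Rogalski algebras of Gaddis, Rosso and Won \cite{GRW}. These works leave
open the question of which simple $\Z^n$-graded rings with commutative degree
zero part exist when $n\ge 2$.

In this paper we answer that question. The sets $\tilde G_\fm$ make sense for
any such ring $A$. We show that simplicity forces them to be, up to a bounded
perturbation, the chambers of a finite hyperplane arrangement, and we
reconstruct $A$ from the walls of these chambers. Our main result
(Theorem \ref{thm:main}) concerns graded domains for which $R=A_0$ is
commutative, noetherian and generically regular. It says that $A$ is graded
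simple if and only if $R$ has no nontrivial invariant ideals and
\[
T_g\prod_{0\notin S,\ g\in S}M_S\;\subseteq\; A_g\;\subseteq\;
T_g\bigcap_{0\notin S,\ g\in S}M_S\qquad\text{for all }g\in\Z^n.
\]
Here $T$ is strongly graded, $S$ runs through periodic half-spaces of $\Z^n$,
and the $M_S$ are ideals of $R$ satisfying an explicit convexity condition.
After a normalization, $T$ and the $M_S$ are determined by $A$. The two bounds
coincide when $n=1$ and when the $M_S$ are invertible. From rank two on they
can differ, and then every graded ring between them is graded simple.
There is no restriction on the characteristic. In contrast to \cite{BR}, finite
generation of $A$ is not assumed, and finite generation over $R$ is a
consequence (Proposition \ref{prop:fg}).

We give two applications. The first is a simplicity criterion and a structure
theorem for TGWAs of arbitrary type (Theorem \ref{thm:TGWA}). The second
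concerns simple algebras graded by the eigenvalues of $n$ commuting inner
derivations. If the degree zero part is as small as possible, we determine the
algebra explicitly, without assuming that this part is commutative
(Theorem \ref{thm:inner}). It follows that every faithful $\Z^n$-gradation of
the $n$-th Weyl algebra is graded Morita equivalent to the standard one, up to
a change of basis of $\Z^n$ (Theorem \ref{thm:Weyl}). For $n=1$ this follows
from Dixmier's description of the semisimple elements \cite{D}.

Some of the ideas have close relatives in the literature. Lemma
\ref{lem:density} is a version of the relation between ideals and Zariski
closures of supports in \cite{MV}. In rank one our walls correspond to the
combinatorics in \cite{S} and \cite{BR}. The language of walls is borrowed from
geometric group theory \cite{HP}, and the use of ends in
Proposition \ref{prop:generic} is similar in spirit to \cite{CC}.

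The plan is the following. Section \ref{sec:def} contains the definitions and
some examples. In Section \ref{sec:prel} we reduce to the case of domains and
express simplicity in terms of partitions of $\Z^n$. The classification is
proved in Section \ref{sec:main}. Section \ref{sec:TGWA} treats TGWAs and weight
modules, and Section \ref{sec:Weyl} treats torus actions on Weyl algebras.

\section{Definitions}\label{sec:def}

\subsection{Graded rings with commutative base}
Put $G=\Z^n$, with standard basis $e_1,\ldots,e_n$. A \emph{lattice path} is a
finite sequence in $G$ whose consecutive differences have the form $\pm e_i$.
All rings are unital. The \emph{base} of a $G$-graded ring $A=\oplus_gA_g$ is
$R=A_0$. We call $A$ \emph{graded simple} if it has exactly two graded
two-sided ideals. A commutative noetherian ring $R$ is \emph{generically
regular} if there is a nonzero $r\in R$ such that $R_\fq$ is regular for every
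prime $\fq$ not containing $r$. Every nonzero finitely generated commutative
algebra over a field or over $\Z$ has this property.

We say that $A$ is a \emph{full domain} if it is a domain, $R$ is commutative
and $A_g\neq0$ for all $g$. For nonzero $r\in R$, $a\in A_g$ and $a'\in A_{-g}$
we then have $a(a'ra)=r(aa'a)$. This identity and its mirror image show that
$R\setminus\{0\}$ is an Ore set. The localization is a crossed product
\[Q=\oplus_{g\in G}\,u_gF,\qquad u_0=1,\]
where $F$ is the field of fractions of $R$ and the $u_g$ are invertible.
The group $G$ acts on $F$ by
\[r^g=u_g^{-1}ru_g.\]
In the notation of \cite{H1} this is $(-g)(r)$. We call $R$ \emph{$G$-simple}
if it is $G$-stable and its only $G$-stable ideals are $0$ and $R$.

\begin{remark}\label{rem:simple}
A full domain $A$ is simple if and only if it is graded simple and $Q$ is
simple. Indeed, a nonzero ideal of $Q$ meets $A$ nontrivially, and an ideal of
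$A$ which generates $Q$ meets $R$ nontrivially, as one sees by clearing
denominators. It is standard that $Q$ is simple when $G$ acts faithfully on
$F$. We therefore concentrate on graded simplicity.
\end{remark}

\subsection{Walls and wall systems}
\begin{dfn}
A subset $S\subseteq G$ is a \emph{wall} if there is a surjective homomorphism
$\ell_S:G\to\Z$ such that $\ell_S$ is bounded below on $S$, is bounded above on
$\bar S=G\setminus S$, and $S$ is invariant under translation by a subgroup of
finite index in $\ker\ell_S$.
\end{dfn}
The map $\ell_S$ is unique and is called the \emph{direction} of $S$. The
complement $\bar S$ is a wall with direction $-\ell_S$. We call $S$ and
$\ell_S$ \emph{positive} if the first nonzero number $\ell_S(e_i)$ is positive,
and \emph{negative} otherwise. A wall \emph{separates} two points if it
contains exactly one of them. We write $W(x,y)$ for the set of walls $S$ with
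$x\notin S$ and $y\in S$.

\begin{dfn}
Let $\V$ be a set of walls which is closed under complements and has finitely
many directions. We say that $\V$ is \emph{pointed} if, whenever
$S_1,\ldots,S_r\in\V$ have a common element, there is a $v\in G$ with
$\ell_{S_i}(v)>0$ for all $i$.
\end{dfn}

Now let $Q$ be any crossed product of $G$ over a field $F$, and let $R$ be a
$G$-stable noetherian subring with field of fractions $F$.

\begin{dfn}
A \emph{wall system} $M$ assigns to each wall $S$ a nonzero ideal $M_S$ of $R$,
in such a way that $M_{S+g}=M_S^g$ for $g\in G$, and $M_S=R$ for all $S$
outside finitely many $G$-orbits. We put
\[Z_S=\{\fp\in\Spec R\;|\; M_SM_{\bar S}\subseteq\fp\},\qquad
\W_\fp=\{S\;|\;\fp\in Z_S\}.\]
The system is \emph{pointed} if every $\W_\fp$ is pointed. It is
\emph{normalized} if, for negative $S$, the ideal $M_S$ lies in no prime of
height one.
\end{dfn}

\subsection{The rings attached to a wall system}
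Let $T$ be a strongly graded subring of $Q$ with base $R$. This means that
$T_0=R$ and $T_gT_h=T_{g+h}$ for all $g,h$. An example is the skew group ring
of $G$ over $R$. For a wall system $M$ we define graded subgroups
$\Amin=\Amin(T,M)$ and $\Amax=\Amax(T,M)$ of $T$ by
\begin{equation}\label{eq:minmax}
\Amin_g=T_g\prod_{S\in W(0,g)}M_S,\qquad
\Amax_g=T_g\bigcap_{S\in W(0,g)}M_S.
\end{equation}
Only finitely many of these ideals differ from $R$, because the condition
$S+x\in W(0,g)$ bounds $\ell_S(x)$ from both sides. For ideals $\fa,\fb$ of $R$
we have $T_h\fa\cdot T_g\fb=T_{g+h}\fa^g\fb$. Since
\[W(0,g+h)\subseteq W(0,g)\cup W(g,g+h),\]
both $\Amin$ and $\Amax$ are subrings of $T$.

\subsection{Examples}
\begin{example}
Let $n=1$, $T=\oplus_g u^gR$ and $0\ne t\in R$. Attach the ideal $Rt$ to the wall
$\{1,2,\ldots\}$, extend by translation, and attach $R$ to all other walls.
Then $\Amin$ is the GWA generated over $R$ by $X=ut$ and $Y=u^{-1}$. The system
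is pointed if and only if $Rt+Rt^g=R$ for all $g\neq0$, which is the condition
in \cite{J}. If arbitrary ideals are attached to this wall and to its
complement, one obtains the rings of \cite{BR}.
\end{example}

\begin{example}\label{ex:gap}
Let $K$ be a field containing multiplicatively independent elements $p,q$, and
let $R=K[a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}]$. Let $e_1\in\Z^2$ send
$(a,b,c,d)$ to $(pa,qb,c,d)$, and let $e_2$ send it to $(a,b,pc,qd)$. Distinct
monomials have distinct characters, so $R$ is $G$-simple. To the walls
\[S_1=\{x_1\ge1\},\qquad S_2=\{x_2\ge1\},\qquad S_3=\{x_1-x_2\ge1\}\]
attach the ideals $(a-1,b-1)$, $(c-1,d-1)$ and $(a-c,b-d)$, and extend as
before. Distinct translates of one $Z_{S_i}$ are disjoint. Translates of all
three meet only when they are translated simultaneously. As
$\bar S_1\cap S_2\cap S_3$ and $S_1\cap\bar S_2\cap\bar S_3$ are empty, the
system is pointed.

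For $g=(2,1)$ all three walls belong to $W(0,g)$. The element
$(a-1)(d-1)-(b-1)(c-1)$ lies in each of the three ideals, but vanishes only to
order two at $(1,1,1,1)$. Localizing at this point we find that
$\Amin_g\neq\Amax_g$.
\end{example}

\section{Preliminaries}\label{sec:prel}

\subsection{Reduction to full domains}
\begin{prop}\label{prop:reduction}
Let $A$ be a graded simple $G$-graded ring whose base $R$ is commutative,
noetherian and generically regular. Then\\
a) $R$ is regular, hence a finite product of domains,\\
b) if $e$ is the identity of one of these domains, then $B=eAe$ is graded
simple and graded Morita equivalent to $A$, the set $H=\{g\;|\;B_g\neq0\}$ is a
subgroup of $G$, and $B$ is a full $H$-graded domain,\\
c) if $A$ is a full domain, then $R$ is $G$-simple.
\end{prop}
\begin{proof}
a) Let $r$ be as in the definition of generic regularity and let
$\fp\in\Spec R$. Since $ArA=A$, there are $a\in A_g$ and $b\in A_{-g}$ with
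$bra\notin\fp$. For $x,y\in R$ we have $(bxa)(bya)=(bxya)(ba)$, because $ab$
commutes with $y$. Taking $x=y=r$ shows that $ba\notin\fp$. Hence
$\psi(x)=bxa/ba$ defines a homomorphism $R\to R_\fp$. The prime
$\fq=\psi^{-1}(\fp R_\fp)$ contains neither $r$ nor $ab$. In the same way
$\psi'(x)=axb/ab$ defines a homomorphism $R\to R_\fq$. The identities
$b(axb)a=(ba)^2x$ and $a(bxa)b=(ab)^2x$ show that $\psi$ and $\psi'$ extend to
mutually inverse maps between $R_\fq$ and $R_\fp$. Thus $R_\fp$ is regular.

b) The first two claims follow from $AeA=A$. Let $a\in B$ be homogeneous and
nonzero. There are homogeneous $b,c\in B$ such that $bac$ is a nonzero element
of the domain $B_0$. Put $a'=cb$. Since $(bac)^2\neq0$, both $aa'$ and $a'a$
are nonzero elements of $B_0$. If $a_1$ is another nonzero homogeneous element,
then $(a'a)(a_1a_1')\ne0$, so $aa_1\neq0$. Hence $H$ is a subgroup, and $B$ is
a domain because $G$ can be ordered.

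c) For nonzero $a\in A_g$ and $b\in A_{-g}$ we have $(ba)R^g=bRa\subseteq R$.
So $R^g$ is integral over $R$, and $R^g\subseteq R$ by a). A $G$-stable ideal
$\fa$ of $R$ is the degree zero part of the graded ideal $A\fa=\fa A$, and
therefore equals $0$ or $R$.
\end{proof}

\subsection{Regions and chambers}
Let $\V$ be a pointed set of walls. Its \emph{regions} are the classes of the
relation on $G$ of not being separated by any member of $\V$. Its
\emph{chambers} are the components of the complement in $\R^n$ of the
hyperplanes $\ell_S=0$, $S\in\V$. A point $x\in G$ is \emph{$N$-deep} if
$|\ell_S(x)|\ge N$ for all $S\in\V$.

\begin{lem}\label{lem:regions}
a) Distinct members of $\V$ have distinct directions. In particular $\V$ is
finite.\\
b) Sending a region $C$ to the set on which $\ell_S>0$ for all $S\in\V$
containing $C$ gives a bijection from regions to chambers. For each $N$ there
is an $N'$ such that any two $N'$-deep points of a chamber are joined by a
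lattice path of $N$-deep points of the corresponding region.\\
c) Let $S\in\V$, and let $C\subseteq\bar S$ and $C'\subseteq S$ be regions whose
chambers share a facet. Then there is an $h\in G$ such that, for any
$x\notin S$ and $y\in S$, we have $x+kh\in C$ and $y+kh\in C'$ for all large
$k$.\\
d) For any wall $S$ there are $x\notin S$ and $y\in S$ which are separated by
no member of $\V$ other than $S$ and $\bar S$.
\end{lem}
\begin{proof}
a) If $S,S'\in\V$ have the same direction, then $S\cap\bar S'$ and
$\bar S\cap S'$ are empty because $\V$ is pointed.

b) The set attached to $C$ is nonempty because $\V$ is pointed, so it is a
chamber, and it determines $C$. A sufficiently deep point $x$ lies in $S\in\V$
if and only if $\ell_S(x)>0$. This gives surjectivity. For the last claim, use
a lattice path which stays within distance one, in each coordinate, of the
segment between the two points.

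c) The facet is an open cone in the hyperplane $\ell_S=0$, so it contains a
lattice point $h$ with $S+h=S$. For $S'\in\V\setminus\{S,\bar S\}$ and large
$k$, the sign of $\ell_{S'}(h)$ decides whether $x+kh$ and $y+kh$ lie in $S'$.
This is the sign of $\ell_{S'}$ on both chambers.

d) Suppose first that $\V$ contains a wall $S'\neq S$ with direction $\ell_S$.
One of $S'$ and $\bar S'$ meets both $S$ and $\bar S$, and we choose $x\notin S$
and $y\in S$ in it. If there is no such $S'$ we choose any $x\notin S$ and
$y\in S$. Take $h\in\ker\ell_S$ which preserves $S$ and $S'$, and on which no
direction of $\V$ other than $\pm\ell_S$ vanishes. Then $x+kh$ and $y+kh$ have
the required property for large $k$.
\end{proof}

\subsection{Classes and simplicity}
In this subsection $A$ is a full domain whose base $R$ is noetherian and
$G$-stable. We will use the following consequence of the ascending chain
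condition, valid for any ideal $\fa$ of $R$:
\begin{equation}\label{eq:acc}
\fa^g\subseteq\fa\Longrightarrow\fa^g=\fa.
\end{equation}
For $x,y\in G$ put
\[I(x,y)=u_y^{-1}A_{y-x}u_x,\qquad
D(x,y)=I(x,y)I(y,x)=(A_{x-y}A_{y-x})^x.\]
The $I(x,y)$ are nonzero fractional ideals of $R$, with $I(x,x)=R$ and
$I(x,y)I(y,z)\subseteq I(x,z)$. Hence, for $\fp\in\Spec R$,
\[x\sim_\fp y\quad\Longleftrightarrow\quad D(x,y)\not\subseteq\fp\]
is an equivalence relation on $G$. We call its classes \emph{$\fp$-classes}.
For a TGWA, the $\fm$-class of $0$ is the set $\tilde G_\fm$ of \cite{H1};
see Lemma \ref{lem:paths}. Since $D(x+g,y+g)=D(x,y)^g$, translation by $g$ maps
$\fp$-classes to $\fp^g$-classes. If $\fq\subseteq\fp$, then every $\fq$-class
is a union of $\fp$-classes.

\begin{lem}\label{lem:density}
The ring $A$ is graded simple if and only if, for every prime $\fp$, every
$\fp$-class $C$ and every nonzero $r\in R$, there is a $y\in C$ with
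$r^y\notin\fp$. It is enough to check this for maximal $\fp$.
\end{lem}
\begin{proof}
Every nonzero graded ideal contains a nonzero $r\in R$, and
\[(ArA)_0=\sum_gA_{-g}rA_g=\sum_gD(0,g)r^g.\]
This ideal is not contained in $\fp$ if and only if $r^g\notin\fp$ for some
$g\sim_\fp0$. That proves the claim for classes containing $0$. The other
classes are obtained from these by translation.
\end{proof}

Call a subset of $G$ \emph{$\fp$-thin} if it is contained in a finite union of
cosets $y_i+\Stab(\fq_i)$, where the $\fq_i\subseteq\fp$ are nonzero primes.

\begin{cor}\label{cor:density}
a) If $A$ is graded simple, then no $\fp$-class is $\fp$-thin.\\
b) Suppose that $R$ is $G$-simple, and that for each maximal ideal $\fm$ there
is a pointed set of walls each of whose regions lies in a single $\fm$-class.
Then $A$ is graded simple.
\end{cor}
\begin{proof}
a) A nonzero $r\in\bigcap_i\fq_i^{-y_i}$ satisfies $r^y\in\fp$ for all $y$ in
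the union of the cosets.

b) Every $\fm$-class contains a region. It therefore contains a set $x+\Gamma$,
where $\Gamma$ is the set of lattice points of a chamber. The proper ideal
$\fa=\{r\;|\;r^y\in\fm\text{ for all }y\in x+\Gamma\}$ satisfies
$\fa^g\subseteq\fa$ for $g\in\Gamma$. Since $\Gamma$ generates the group $G$,
(\ref{eq:acc}) shows that $\fa$ is $G$-stable. Thus $\fa=0$, and
Lemma \ref{lem:density} applies.
\end{proof}

\begin{lem}\label{lem:heightone}
Let $M$ be a pointed wall system and let $P\in Z_S$ have height one. Then
$\W_P=\{S,\bar S\}$.
\end{lem}
\begin{proof}
The stabilizer of $S$ permutes the finitely many minimal elements of $Z_S$, and
$P$ is one of them. So a subgroup of finite index in $\ker\ell_S$ fixes $P$ and
permutes the finite set $\W_P$. Hence every member of $\W_P$ has direction
$\pm\ell_S$, and we conclude by Lemma \ref{lem:regions}a).
\end{proof}

\section{The graded simple rings and their wall systems}\label{sec:main}

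\subsection{The shape of the classes}\label{sec:shape}
In this subsection $A$ is a graded simple full domain whose base $R$ is
noetherian and generically regular. By Proposition \ref{prop:reduction}, $R$ is
regular and $G$-simple. Let $\Sigma$ be the set of primes $\fp$ for which there
is more than one $\fp$-class. It is $G$-stable and does not contain $0$.

For a basis $\varepsilon_1,\ldots,\varepsilon_n$ of $G$ put
$\fd=\prod_iD(0,\varepsilon_i)$. Then
\begin{equation}\label{eq:edges}
\fd^x\not\subseteq\fp\quad\Longleftrightarrow\quad
x\sim_\fp x+\varepsilon_i\text{ for all }i.
\end{equation}
So $\Sigma$ consists of the primes which contain some $\fd^x$. In particular a
minimal element of $\Sigma$ is a translate of a prime minimal over $\fd$, and
the minimal elements form finitely many orbits.

\begin{prop}\label{prop:generic}
Let $\fq$ be a minimal element of $\Sigma$. Then there are exactly two
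$\fq$-classes. They are walls $S$ and $\bar S$, and $\Stab(\fq)$ is a subgroup
of finite index in $\ker\ell_S$.
\end{prop}
\begin{proof}
Put $H=\Stab(\fq)$. Choose the basis so that $H$ has finite index in the span
of $\varepsilon_{k+1},\ldots,\varepsilon_n$, and let $x_1,\ldots,x_n$ be the
corresponding coordinates. If $\fd^x\subseteq\fq$, then $\fq^{-x}$ is one of
the finitely many primes minimal over $\fd$. Such $x$ therefore lie in finitely
many cosets of $H$, and for large $N$ none of them belongs to
\[U=\{x\in G\;|\;|x_i|\ge N\text{ for some }i\le k\}.\]
By (\ref{eq:edges}), points which can be joined inside $U$ by steps
$\pm\varepsilon_i$ lie in the same $\fq$-class. The complement of $U$ is
$\fq$-thin, so every $\fq$-class meets $U$ by Corollary \ref{cor:density}a).

If $k=0$, then $U$ is empty, which is impossible. If $k\ge2$, then $U$ is
connected and there is only one class, contrary to $\fq\in\Sigma$. So $k=1$,
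and there are two classes, $S\supseteq\{x_1\ge N\}$ and
$\bar S\supseteq\{x_1\le-N\}$. The group $H$ permutes them and preserves $x_1$,
hence preserves each of them.
\end{proof}

For any prime $\fp$, let $\V_\fp$ be the set of all $\fq$-classes, where $\fq$
runs through the minimal elements of $\Sigma$ contained in $\fp$. It is
nonempty if $\fp\in\Sigma$. The union of all the $\V_\fp$ consists of finitely
many orbits of walls. By Proposition \ref{prop:generic}, if $S\in\V_\fp$, then
any set on which $\ell_S$ is bounded is $\fp$-thin.

\begin{prop}\label{prop:classes}
The set $\V_\fp$ is pointed, and its regions are the $\fp$-classes.
\end{prop}
\begin{proof}
Each member of $\V_\fp$ is a union of $\fp$-classes. Let
$S_1,\ldots,S_r\in\V_\fp$ have a common element, and suppose that their
directions are not simultaneously positive at any point. By Gordan's theorem
there is a relation $\sum_ia_i\ell_{S_i}=0$ with all $a_i\ge0$ and, say,
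$a_1>0$. On $\bigcap_iS_i$ every $\ell_{S_i}$ is bounded below, so $\ell_{S_1}$
is bounded there. This intersection is thus $\fp$-thin and contains a
$\fp$-class, which contradicts Corollary \ref{cor:density}a). Hence $\V_\fp$ is
pointed, and in particular finite.

Define $\fd$ using the standard basis. Let $\fp_1,\ldots,\fp_m$ be the primes
minimal over $\fd$, and choose $S_k\in\V_{\fp_k}$. If $\fd^x\subseteq\fp$, then
$\fp_k^x\subseteq\fp$ for some $k$, and so $S_k+x\in\V_\fp$. This leaves
finitely many possibilities for $\ell_{S_k}(x)$. Consequently there is an $N$
such that $\fd^x\not\subseteq\fp$ whenever $x$ is $N$-deep with respect to
$\V_\fp$.

Let $N'$ be as in Lemma \ref{lem:regions}b). By (\ref{eq:edges}), the $N'$-deep
points of a region all lie in one $\fp$-class. The points which are not
$N'$-deep form a $\fp$-thin set, so every $\fp$-class contains an $N'$-deep
point. Therefore each region is a single class.
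\end{proof}

\subsection{General case}
We keep the assumptions of Subsection \ref{sec:shape} in the next two lemmas.
The first one produces the ring $T$.

Let $P$ be a prime of height one, with valuation $v_P$. If $P\notin\Sigma$, put
$\delta_P(x,y)=0$ for all $x,y$. If $P\in\Sigma$, then $P$ is minimal in
$\Sigma$. Let $S$ be the positive one of the two $P$-classes, and put
\[\delta_P(x,y)=\begin{cases}v_P(D(x,y)),& x\notin S,\ y\in S,\\
0,&\text{otherwise}.\end{cases}\]

\begin{lem}\label{lem:T}
There are a strongly graded subring $T$ of $Q$ with base $R$ and nonzero ideals
$J(x,y)$ of $R$ such that $A_g=T_gJ(0,g)$ and
\begin{gather*}
J(x+g,y+g)=J(x,y)^g,\qquad J(x,y)J(y,z)\subseteq J(x,z),\\
J(x,y)J(y,x)=D(x,y),\qquad v_P(J(x,y))=\delta_P(x,y).
\end{gather*}
\end{lem}
\begin{proof}
Fix $P$ and put $d(x,y)=v_P(I(x,y))$. Then $d(x,z)\le d(x,y)+d(y,z)$, and
equality holds if $x\sim_Py$ or $y\sim_Pz$. Choose $z\in G$, lying in the
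negative class if $P\in\Sigma$. We claim that
\begin{equation}\label{eq:cobound}
d(x,y)-\delta_P(x,y)=d(x,z)-d(y,z).
\end{equation}
If $x\sim_Py$ or $y\sim_Pz$, this is the equality just noted. In the remaining
case $x\notin S$ and $y\in S$. The left hand side is then $-d(y,x)$, and the
claim follows from the case of the pair $(y,x)$.

Since $R$ is regular, its primes of height one are invertible. Let
\[L(x,y)=\prod_PP^{\,v_P(I(x,y))-\delta_P(x,y)},\qquad
J(x,y)=I(x,y)L(x,y)^{-1}.\]
By (\ref{eq:cobound}), $L(x,y)L(y,z)=L(x,z)$ for all $x,y,z$. Also
$v_P(J(x,y))=\delta_P(x,y)\ge0$, so $J(x,y)\subseteq R$. This gives the last
three identities.

We have $I(x,y)=c\,I(0,y-x)^x$, where $c=u_y^{-1}u_{y-x}u_x\in F^*$, and
$\delta_{P^x}(x,y)=\delta_P(0,y-x)$. Hence $L(x,y)=c\,L(0,y-x)^x$ and
$J(x,y)=J(0,y-x)^x$, which gives the first identity. Put $T_g=u_gL(0,g)$. Then
$T_{y-x}=u_yL(x,y)u_x^{-1}$, and so $T_{z-y}T_{y-x}=T_{z-x}$.
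\end{proof}

If $x\sim_\fp x'$, then $J(x,x')_\fp=J(x',x)_\fp=R_\fp$. It follows that
$J(x,y)_\fp$ depends only on the $\fp$-classes $C$ of $x$ and $C'$ of $y$.
We denote it by $J_\fp(C,C')$. For every wall $S$ define
\begin{equation}\label{eq:MS}
M_S=\sum_{x\notin S,\ y\in S}J(x,y).
\end{equation}
The next lemma shows that the ideal associated with crossing a wall does not
depend on where the wall is crossed.

\begin{lem}\label{lem:crossing}
a) If $S\notin\V_\fp$, then $(M_S)_\fp=R_\fp$.\\
b) Let $S\in\V_\fp$, and let $C\subseteq\bar S$ and $C'\subseteq S$ be
$\fp$-classes whose chambers share a facet. Then $(M_S)_\fp=J_\fp(C,C')$.
\end{lem}
\begin{proof}
a) By Lemma \ref{lem:regions}d) and Proposition \ref{prop:classes} there are
$x\notin S$ and $y\in S$ with $x\sim_\fp y$.

b) The inclusion $\supseteq$ is clear. Let $x\notin S$ and $y\in S$ be
arbitrary. By Lemma \ref{lem:regions}c) there are $h$ and $k_0$ such that
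$x+kh\in C$ and $y+kh\in C'$ for $k\ge k_0$. The ideal
\[\fa=\sum_{k\ge k_0}J(x+kh,y+kh)=\sum_{k\ge k_0}J(x,y)^{kh}\]
satisfies $\fa_\fp=J_\fp(C,C')$ and $\fa^h\subseteq\fa$. By (\ref{eq:acc}) it is
stable under $-h$, and therefore contains $J(x,y)$. Thus
$J(x,y)_\fp\subseteq J_\fp(C,C')$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a full $\Z^n$-graded domain whose base $R$ is noetherian and
generically regular. Then $A$ is graded simple if and only if $R$ is $G$-simple
and
\begin{equation}\label{eq:sandwich}
\Amin(T,M)\subseteq A\subseteq\Amax(T,M)
\end{equation}
for a strongly graded subring $T$ of $Q$ with base $R$ and a pointed wall
system $M$. In that case there is exactly one such pair $(T,M)$ with $M$
normalized.
\end{thm}
\begin{proof}
Suppose that $A$ is graded simple. Then $R$ is $G$-simple by
Proposition \ref{prop:reduction}. Let $T$ be as in Lemma \ref{lem:T} and $M$ as
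in (\ref{eq:MS}). Clearly $M_{S+g}=M_S^g$. By Lemma \ref{lem:crossing}a),
$M_S=R$ unless $S$ belongs to some $\V_\fp$. So $M$ is a wall system, and
$\W_\fp\subseteq\V_\fp$. If $S\in\V_\fp$ and $C,C'$ are as in
Lemma \ref{lem:crossing}b), then
\[(M_SM_{\bar S})_\fp=J_\fp(C,C')J_\fp(C',C)\neq R_\fp\]
because $C\ne C'$. Hence $\W_\fp=\V_\fp$, and $M$ is pointed by
Proposition \ref{prop:classes}. It is normalized by
Lemma \ref{lem:crossing} and the definition of $\delta_P$.

The inclusions (\ref{eq:sandwich}) say that
\begin{equation}\label{eq:Jsandwich}
\prod_{S\in W(x,y)}M_S\subseteq J(x,y)\subseteq\bigcap_{S\in W(x,y)}M_S.
\end{equation}
The second one holds by (\ref{eq:MS}). We check the first one at a prime $\fp$.
Join the chambers corresponding to the classes of $x$ and $y$ by a segment
which meets the hyperplanes of $\V_\fp$ one at a time. It passes through
chambers whose classes are $C_0\ni x,\ C_1,\ldots,C_m\ni y$. For each $i$ there
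is a unique $S_i\in\V_\fp$ containing $C_i$ but not $C_{i-1}$. A segment crosses
a hyperplane at most once, so $S_1,\ldots,S_m$ are the distinct members of
$W(x,y)\cap\V_\fp$. By Lemma \ref{lem:crossing},
\[\prod_{S\in W(x,y)}(M_S)_\fp=\prod_{i=1}^mJ_\fp(C_{i-1},C_i)
\subseteq J(x,y)_\fp.\]

Conversely, suppose that $R$ is $G$-simple and that (\ref{eq:sandwich}) holds
with $M$ pointed. Write $A_g=T_gJ(0,g)$ and $J(x,y)=J(0,y-x)^x$. Then
(\ref{eq:Jsandwich}) holds and $D(x,y)=J(x,y)J(y,x)$. So $D(x,y)\subseteq\fp$
if and only if some member of $\W_\fp$ separates $x$ and $y$. The $\fp$-classes
are therefore the regions of $\W_\fp$, and $A$ is graded simple by
Corollary \ref{cor:density}b).

It remains to prove uniqueness. In the situation of the last paragraph, assume
that $M$ is normalized. Lemma \ref{lem:heightone} and (\ref{eq:Jsandwich}) give
$v_P(J(x,y))=\delta_P(x,y)$ for all $P$ of height one. This determines the
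invertible fractional ideals $u_g^{-1}T_g$, hence $T$ and $J$. Finally $M$
satisfies (\ref{eq:MS}). Indeed, the inclusion $\supseteq$ follows from
(\ref{eq:Jsandwich}), and for a prime $\fp$ the points $x,y$ given by
Lemma \ref{lem:regions}d) for $\W_\fp$ satisfy $J(x,y)_\fp=(M_S)_\fp$.
\end{proof}

Combining this with Proposition \ref{prop:reduction}, we can allow zero
divisors.

\begin{cor}
Let $A$ be any graded simple $\Z^n$-graded ring whose base is commutative,
noetherian and generically regular. Then $A$ is graded Morita equivalent to one
of the rings in Theorem \ref{thm:main}, graded by a subgroup of $\Z^n$. If the
base is a domain, then $A$ is itself one of these rings.
\end{cor}

In particular this applies to every graded simple quotient of a TGWA over a
finitely generated commutative algebra, whether or not the elements $t_i$ are
zero divisors.

\begin{prop}\label{prop:fg}
A graded simple ring $A$ as in Theorem \ref{thm:main} is generated by $R$ and
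finitely many elements.
\end{prop}
\begin{proof}
We first show that the sets $\W_\fp$ form finitely many $G$-orbits. We only
consider walls with $Z_S\neq\emptyset$, and we put $c(S)=\min\ell_S(S)$. These
walls form finitely many orbits. Hence $c(S)+c(\bar S)$ is bounded, only
finitely many walls have a given value of $c$, and there is an $N$ such that
$\ell_S(x)\ge c(S)+N$ implies $x\in S$.

Choose $S_1,\ldots,S_r\in\W_\fp$ whose directions form a basis of the rational
span of the directions of $\W_\fp$. After translating $\fp$, we may assume that
these walls belong to a fixed finite set. Let $S\in\W_\fp$. Replacing some
$S_i$ by their complements, we have $\ell_S+\sum_ia_i\ell_{S_i}=0$ with all
$a_i\ge0$. As $\W_\fp$ is pointed, $S$ is disjoint from $\bigcap_iS_i$, which
is one of finitely many nonempty sets. So $c(S)$ is bounded below independently
of $\fp$, and the same holds for $c(\bar S)$. This leaves finitely many
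possibilities for $S$, as required.

Let $C$ be a region of $\W_\fp$. Adding a suitable fixed vector of its chamber
moves every point of $C$ to a point of $C$ which is as deep as we wish. By
Lemma \ref{lem:regions}b), any two points of $C$ are thus joined inside $C$ by
steps of bounded length. There are finitely many regions, so there is a $d$
such that any $x,y\in G$ are joined by steps of length at most $d$, at most one
of which changes the region. By the first part, $d$ can be chosen independently
of $\fp$. The ideal $J(x,y)_\fp$ is the product of the ideals $J(z,z')_\fp$
along these steps. Hence $A$ is generated by the $A_g$ with $g$ of length at
most $d$, and each $A_g$ is a finitely generated $R$-module.
\end{proof}

\subsection{Restricted case}
In two important situations the pair $(T,M)$ determines $A$.

\begin{cor}\label{cor:restricted}
Let $A$, $T$ and $M$ be as in Theorem \ref{thm:main}. If $n=1$, or if all $M_S$
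are invertible, then $A=\Amin(T,M)$. In the second case $A$ is a projective
$R$-module.
\end{cor}
\begin{proof}
The set $W(0,g)$ does not contain a wall together with its complement. If
$n=1$, the ideals $M_S$, $S\in W(0,g)$, are therefore pairwise comaximal by
Lemma \ref{lem:regions}a). In general no two of them lie in a common prime of
height one, by Lemma \ref{lem:heightone}. The local rings of $R$ are factorial,
so in both cases the product of these ideals equals their intersection.
\end{proof}

Up to Morita equivalence, the precise shape of the walls is irrelevant.

\begin{prop}\label{prop:morita}
Let $R$ be $G$-simple, and let $M$ and $M'$ be pointed wall systems. Suppose
that there is a translation equivariant bijection $S\mapsto S'$ from
$\{S\;|\;M_S\neq R\}$ to $\{S\;|\;M'_S\neq R\}$ with $\ell_{S'}=\ell_S$ and
$M'_{S'}=M_S$. Then $A=\Amin(T,M)$ and $A'=\Amin(T,M')$ are graded Morita
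equivalent.
\end{prop}
\begin{proof}
Define graded subgroups $E$ and $E'$ of $T$ by
\[E_g=T_g\prod_{0\notin S',\ g\in S}M_S,\qquad
E'_g=T_g\prod_{0\notin S,\ g\in S'}M_S.\]
The argument following (\ref{eq:minmax}) shows that these products are finite
and that $\left(\begin{smallmatrix}A&E\\E'&A'\end{smallmatrix}\right)$ is a
subring of the ring of $2\times2$ matrices over $T$. The graded ideals $EE'$
and $E'E$ are nonzero. Both $A$ and $A'$ are graded simple by
Corollary \ref{cor:density}b), so $EE'=A$ and $E'E=A'$.
\end{proof}

\section{Explicit description of the simple TGWAs}\label{sec:TGWA}
In this section $R$ is a finitely generated commutative domain over a field
$K$.

\subsection{The simplicity criterion}
Let $\si_1,\ldots,\si_n$ be commuting $K$-automorphisms of $R$, let
$t_1,\ldots,t_n\in R$ be nonzero, and let $\mu_{ij}\in K^*$. Adjoin to $R$
elements $X_i$ and $Y_i$ of degrees $e_i$ and $-e_i$, subject to
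\begin{gather*}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i,\qquad
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\\
X_iY_j=\mu_{ij}Y_jX_i\quad(i\neq j),
\end{gather*}
where $r\in R$. The TGWA $A$ is the quotient of this algebra by its largest
graded ideal with zero component in degree zero. We assume the consistency
equations
\begin{equation}\label{eq:cons}
t_it_j=\mu_{ij}\mu_{ji}\si_j^{-1}(t_i)\si_i^{-1}(t_j),\qquad
t_j\si_i\si_k(t_j)=\si_i(t_j)\si_k(t_j),
\end{equation}
for pairwise distinct indices. Futorny and Hartwig \cite{FH} proved that these
are equivalent to $A_0=R$, and that $A$ then embeds in a crossed product over
the field of fractions of $R$. So $A$ is a full domain, and
$r^{e_i}=\si_i^{-1}(r)$.

By Corollary 3.3 in \cite{H1}, each $A_g$ is generated over $R$ by words in the
generators which do not contain both $X_i$ and $Y_i$ for any $i$. In particular
$D(x,x+e_i)=Rt_i^x$. We call the edge $\{x,x+e_i\}$ \emph{broken} at $\fp$ if
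$t_i^x\in\fp$.

\begin{lem}\label{lem:paths}
We have $x\sim_\fp y$ if and only if some shortest lattice path from $x$ to $y$
has no edge broken at $\fp$.
\end{lem}
\begin{proof}
The condition is sufficient by transitivity. The words above correspond to
shortest paths, so $I(x,y)$ is the sum of the products $\prod_kI(z_{k-1},z_k)$
over all shortest paths $(z_k)$ from $x$ to $y$. If $x\sim_\fp y$, then
$I(y,x)\prod_kI(z_{k-1},z_k)\not\subseteq\fp$ for one of these paths. This
ideal is contained in each $D(z_{k-1},z_k)$.
\end{proof}

\begin{thm}\label{thm:TGWA}
The TGWA $A$ is graded simple if and only if $R$ is $G$-simple and there is a
pointed wall system $M$ of invertible ideals such that\\
a) $Rt_i$ is the product of the $M_S$ over all walls $S$ separating $0$ and
$e_i$, and\\
b) for every maximal ideal $\fm$, each region of $\W_\fm$ is connected by
lattice paths.

In that case the pair $(T,M)$ of Theorem \ref{thm:main} has these properties,
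$A=\Amin(T,M)$, and $A$ is projective over $R$. Moreover, if $Z_S\neq\emptyset$,
then at most one of the numbers $\ell_S(e_i)$ is positive and at most one is
negative, and
\begin{equation}\label{eq:stair}
S+e_i\subseteq S\ \text{ if }\ell_S(e_i)\ge0,\qquad
S-e_i\subseteq S\ \text{ if }\ell_S(e_i)\le0.
\end{equation}
\end{thm}
\begin{proof}
If $M$ satisfies a), then no edge inside a region of $\W_\fm$ is broken at
$\fm$. By b), each region lies in one $\fm$-class, and
Corollary \ref{cor:density}b) proves sufficiency.

Let $A$ be graded simple, and let $(T,M)$ be as in Theorem \ref{thm:main}. If
$x,y$ are adjacent, then $J(x,y)$ is invertible, because $J(x,y)J(y,x)$ is
principal. Let $S\in\W_\fp$, and choose adjacent points $x\notin S$ and
$y\in S$. Lemmas \ref{lem:regions}c) and \ref{lem:crossing}b) give
$(M_S)_\fp=J(x+kh,y+kh)_\fp$ for suitable $h$ and $k$. So every $M_S$ is
invertible, and Corollary \ref{cor:restricted} applies. Now a) follows from
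$D(0,e_i)=Rt_i$, and b) follows from Lemma \ref{lem:paths}.

Suppose that $Z_S\neq\emptyset$, and choose $P\in Z_S$ of height one. The
$P$-classes are $S$ and $\bar S$. By Lemma \ref{lem:paths}, each of them meets
every line parallel to $e_i$ in an interval. So the characteristic function of
$S$ is monotone on such a line. It increases if $\ell_S(e_i)>0$ and decreases
if $\ell_S(e_i)<0$. If $\ell_S(e_i)=0$, it is periodic and therefore constant.
This proves (\ref{eq:stair}).

Assume finally that $\ell_S(e_i)>0$ and $\ell_S(e_j)>0$ with $i\neq j$. Choose
$x\in\bar S$ with $\ell_S(x)$ maximal. Then $x+e_i$, $x+e_j$ and $x+e_i+e_j$ lie
in $S$. Thus $t_i^x\in P$, whereas $t_i^{x+e_j}t_j^{x+e_i}\notin P$. This
contradicts the first equation in (\ref{eq:cons}). The same argument applies to
$\bar S$.
\end{proof}

\begin{remark}
Thus each wall of a simple TGWA is a staircase in at most two coordinates.
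These are the lattice paths found for polynomial rings in \cite{H2}, \cite{HR}.
If $\si_j(t_i)\in K^*t_i$ for all $j\neq i$, the walls are coordinate
half-spaces, and pointedness becomes the condition $Rt_i+R\si_i^d(t_i)=R$,
$d>0$, of \cite{HO}.
\end{remark}

\subsection{The simple weight modules}
Let $K$ be algebraically closed, and let $A$ be a graded simple $K$-algebra
which is a full domain with base $R$. A \emph{weight module} is a module $V$
which is the sum of the spaces $V_\fm=\{v\;|\;\fm v=0\}$ over the maximal
ideals $\fm$ of $R$. Put
\[B_\fm=\oplus_{g\in\Stab(\fm)}A_g/A_g\fm.\]
It is standard that $V\mapsto V_\fm$ is a bijection between the isomorphism
classes of simple weight modules with $V_\fm\neq0$ and those of simple
$B_\fm$-modules; see Theorem 18 in \cite{DFO} and Section 2.4 in \cite{H1}.
Let $G_0$ be the kernel of the action of $G$ on $R$.

\begin{cor}
For every maximal ideal $\fm$, the algebra $B_\fm$ is a noncommutative torus,
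namely a twisted group algebra of $G_0$. The support of a simple weight module
in the orbit of $\fm$ has the form $\{\fm^{-y}\;|\;y\in C\}$, where $C$ is a
region of $\W_\fm$. If $G_0=0$, these modules are in bijection with the chambers
of $\W_\fm$.
\end{cor}
\begin{proof}
If $g$ fixes $\fm$, then $r^g-r\in\bigcap_x\fm^x=0$ for all $r\in R$. So
$\Stab(\fm)=G_0$. The group $G_0$ preserves each $\W_\fp$, and hence each of its
members, by Lemma \ref{lem:regions}a). Therefore $A_{-h}A_h=R$ for $h\in G_0$,
which gives the first claim.

Let $V$ be simple with $V_\fm\neq0$, and suppose that $A_gV_\fm\neq0$. By
simplicity, $A_{h-g}A_gV_\fm\neq0$ for some $h\in G_0$. Multiplying by $A_{-h}$
gives $D(0,g)V_\fm\neq0$, that is, $g\sim_\fm0$. The converse implication is
clear, and $A_gV_\fm\subseteq V_{\fm^{-g}}$. The remaining claims follow by
translation and Lemma \ref{lem:regions}b).
\end{proof}

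\section{Application to torus actions on Weyl algebras}\label{sec:Weyl}
From now on $K$ is algebraically closed of characteristic zero.

\subsection{Inner gradations}
Let $A$ be a $K$-algebra which is a $G$-graded domain with all $A_g\neq0$.
Suppose that there are commuting elements $h_1,\ldots,h_n\in A$ with
$[h_i,a]=g_ia$ for $a\in A_g$. They are central in $A_0$, and
$f(h)a=af(h+g)$ for every polynomial $f$ and $a\in A_g$. This identity shows
that the $h_i$ are algebraically independent. We write $K[h]$ for the
polynomial ring they generate and $K(h)$ for its field of fractions.

We use two classical facts about affine space over $K$. A finite extension of
$K(h)$ which is unramified at all height one primes of $K[h]$ is trivial, by
purity of the branch locus and simple connectedness. A Brauer class of $K(h)$
which is unramified at all these primes is trivial, by purity for the Brauer
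group and the vanishing of the Brauer group of $K[h]$; see \cite{CS}.

\begin{lem}\label{lem:base}
Suppose that $A_0$ is noetherian, has finite rank over $K[h]$, and has no units
except scalars. Then $A_0=K[h]$.
\end{lem}
\begin{proof}
Localize $A$ at the Ore set $K[h]\setminus\{0\}$. The degree zero part $\Delta$
is a finite-dimensional domain over $K(h)$, hence a division algebra, and all
nonzero homogeneous elements become invertible. Conjugation by them lifts every
translation $h\mapsto h+g$ to an automorphism of $\Delta$. The height one
primes of $K[h]$ which ramify in the center of $\Delta$ therefore form a finite
$G$-stable set. Such a set is empty, so the center is $K(h)$. The same argument
applies to the ramification of the Brauer class of $\Delta$. Hence
$\Delta=K(h)$, and $R=A_0$ is commutative.

The integral closure $\bar R$ of $R$ is a Krull domain, by the Mori--Nagata
theorem. It is $G$-stable, because $R^g$ is integral over $R$ as in the proof of
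Proposition \ref{prop:reduction}c). Let $P$ be a height one prime of $\bar R$,
and put $\fq=P\cap K[h]$, a nonzero prime. Suppose that $\fq$ has height at
least two. Choose $g\in G$ such that the primes $\fq^{kg}$, $k\in\Z$, are
distinct. The translates of the zero set of $\fq$ along the line $Kg$ lie in a
hypersurface, so some nonzero $f\in K[h]$ belongs to all $\fq^{kg}$. Then $f$
lies in infinitely many height one primes of $\bar R$, which is impossible.

Thus $\fq$ has height one and $\bar R_P=K[h]_\fq$. Every height one prime $(f)$
of $K[h]$ arises in this way. Otherwise $f$ would be a unit of $\bar R$, and
hence of $R$. So $\bar R=\bigcap_\fq K[h]_\fq=K[h]$.
\end{proof}

Consider data $(\ell_j,c_j,m_j,S_j)$, $j=1,\ldots,s$, of the following kind.
Each $\ell_j:G\to\Z$ is a positive direction, $c_j\in K$, $m_j$ is a positive
integer, and $S_j\subseteq\Z$ differs from $\{1,2,\ldots\}$ in finitely many
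elements. We require that $c_i-c_j\notin\Z$ if $i\neq j$ and $\ell_i=\ell_j$.
These data define a wall system on $K[h]$, in which $M_S$ is generated by the
product of the polynomials $(\ell_j(h)+k-c_j)^{m_j}$ over all pairs $(j,k)$
with $S=\ell_j^{-1}(S_j+k)$. Put
\begin{equation}\label{eq:fg}
f_g(h)=\prod_{j=1}^s\ \prod_{\substack{k\in\Z\\ 0\notin S_j+k,\
\ell_j(g)\in S_j+k}}\big(\ell_j(h)+k-c_j\big)^{m_j}.
\end{equation}

\begin{thm}\label{thm:inner}
Let $A$ be as in Lemma \ref{lem:base}. Then $A$ is simple if and only if there
are data as above, whose wall system is pointed, and homogeneous units $u_g$ of
$Q$ with $u_gu_{g'}\in K^*u_{g+g'}$, such that
\[A=\oplus_{g\in G}\,u_gf_g(h)K[h].\]
\end{thm}
\begin{proof}
The ring $K[h]$ is $G$-simple and $G$ acts faithfully. So the condition is
sufficient by Theorem \ref{thm:main} and Remark \ref{rem:simple}.

Let $A$ be simple, and let $(T,M)$ be its normalized pair. Invertible
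$K[h]$-modules are free, so we may choose $u_g$ with $T_g=u_gK[h]$. Then
$u_gu_{g'}\in K^*u_{g+g'}$. The ideal $M_S$ is stable under a subgroup of finite
index in $\ker\ell_S$, hence under all translations along the hyperplane
$\ell_S=0$ in $K^n$. It is therefore generated by a polynomial in $\ell_S(h)$.
In particular $M_S=R$ for negative $S$.

If $M_S\neq R$ and $g\in\ker\ell_S$, then $Z_{S+g}=Z_S$, so $S+g=S$ by
Lemma \ref{lem:regions}a). Thus $S$ is the preimage of a subset of $\Z$ under
$\ell_S$. By Lemma \ref{lem:heightone}, a height one prime contains at most one
$M_S$. Choose representatives $(\ell_j(h)-c_j)$ for the orbits of those which
contain one. Let $\ell_j^{-1}(S_j)$ be the corresponding wall, and let $m_j$ be
the multiplicity of the prime in its ideal. Then $M$ is the wall system of
these data, and $A=\Amin(T,M)$ by Corollary \ref{cor:restricted}.
\end{proof}

\begin{remark}
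The wall system is pointed, for instance, if $\sum_ja_jc_j\notin\Z$ for every
nontrivial integer relation $\sum_ja_j\ell_j=0$. When all $S_j$ equal
$\{1,2,\ldots\}$ and the $u_g$ commute, (\ref{eq:fg}) is the formula familiar
from the algebras of \cite{MV}, also known as hypertoric enveloping algebras
\cite{BLPW}.
\end{remark}

\subsection{Tori of automorphisms of the Weyl algebra}
Let $\mathbb{A}_n$ be the $n$-th Weyl algebra over $K$. Its \emph{standard}
gradation is given by $\deg x_i=e_i$ and $\deg\partial_i=-e_i$. A faithful
algebraic action of $(K^*)^n$ on $\mathbb{A}_n$ is the same as a
$G$-gradation whose support generates $G$. As all units of $\mathbb{A}_n$ are
scalars, $\Aut(\mathbb{A}_n)$ embeds in the group $\Pic(\mathbb{A}_n)$ of
isomorphism classes of invertible $K$-central bimodules.

\begin{thm}\label{thm:Weyl}
Let $A$ be $\mathbb{A}_n$ with the gradation defined by a faithful algebraic
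action of $(K^*)^n$. Then\\
a) the algebra of invariants $A_0$ is a polynomial ring in $n$ variables,\\
b) after a change of basis of $\Z^n$, $A$ is graded Morita equivalent to
$\mathbb{A}_n$ with its standard gradation.\\
Consequently all $n$-dimensional tori in $\Aut(\mathbb{A}_n)$ are conjugate in
$\Pic(\mathbb{A}_n)$.
\end{thm}
\begin{proof}
a) Since $A$ is a simple domain, its support is a subgroup of $G$, hence all of
$G$. Every derivation of $\mathbb{A}_n$ is inner, so there are $h_i\in A$ with
$[h_i,a]=g_ia$ for $a\in A_g$. The commutator $[h_i,h_j]$ is central. It lies in
both the kernel and the image of the diagonalizable operator $[h_i,\cdot\,]$,
and so it vanishes.

Choose nonzero $a_i\in A_{e_i}$, and let $b_1,\ldots,b_r\in A_0$ be linearly
independent over $K[h]$. The $rm^{2n}$ elements
\[b_k\,h_1^{\alpha_1}\cdots h_n^{\alpha_n}a_1^{\beta_1}\cdots a_n^{\beta_n},
\qquad 0\le\alpha_i,\beta_i<m,\]
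are linearly independent over $K$. Their total degrees in the $x_i,\partial_i$
are at most $cm+c'$, where $c$ does not depend on the $b_k$. Letting
$m\to\infty$ gives $r\le c^{2n}$. So $A_0$ has finite rank. It is noetherian
because $A$ is, and Lemma \ref{lem:base} gives $A_0=K[h]$.

b) Write $A$ as in Theorem \ref{thm:inner}. The principal symbol extends to a
homomorphism from the multiplicative group of the skew field of fractions of
$\mathbb{A}_n$ to an abelian group, and it is injective on $K^*$. Hence the
$u_g$ commute, and we may assume that $u_gu_{g'}=u_{g+g'}$. The map
$\ell=(\ell_1,\ldots,\ell_s):G\to\Z^s$ is injective, since $u_g$ is a unit of
$A$ when $\ell(g)=0$. We show by reduction modulo a prime that $\ell$ is also
surjective.

Fix $j$ and an element $w\in G$ with $\ell_j(w)=1$. Choose $N>0$ such that each
$S_i$ contains all integers $\ge N$ and no integer $\le-N$, and put
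$N'=N+2N\max_i|\ell_i(w)|$. For a subring $O$ of $K$ containing the $c_i$, the
group $A_O=\oplus_gu_gf_g(h)O[h]$ is a subring of $A$. We choose a finitely
generated $O$ such that $A_O$ contains all $x_i$ and $\partial_i$, and such
that $c_i-c_j-k$ is invertible in $O$ whenever $i\neq j$, $\ell_i=\ell_j$ and
$k$ is an integer with $|k|\le N+N'$. The ring $O$ maps to a number field, in
which infinitely many primes split completely. So there are homomorphisms
$O\to\F_p$ for arbitrarily large $p$. Fix one with $p>2N$, and let
$\bar c_i\in\Z$ represent the image of $c_i$.

The ring $A_O$ acts on the $\F_p$-vector space with basis $\{v_x\}_{x\in G}$ by
$u_gf(h)\cdot v_x=f(x)v_{x+g}$. The sets $S_i+\bar c_i+ap$ decrease as
$a\in\Z$ increases. Put
\[\nu_i(x)=\max\{a\in\Z\;|\;\ell_i(x)\in S_i+\bar c_i+ap\},\qquad
\nu=(\nu_1,\ldots,\nu_s).\]
By (\ref{eq:fg}), $f_g(x)$ is nonzero in $\F_p$ if and only if
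$\nu_i(x+g)\le\nu_i(x)$ for all $i$. Each nonempty fiber of $\nu$ therefore
indexes a basis of a subquotient of our module. This subquotient is a nonzero
module over the $n$-th Weyl algebra over $\F_p$. That algebra is Azumaya of
degree $p^n$ \cite{R}, so the fiber has at least $p^n$ elements. On the other
hand
\[\nu(x+pg)=\nu(x)+\ell(g),\]
so the fiber maps injectively to $G/pG$. It follows that every nonempty fiber
meets every coset of $pG$, and hence
\begin{equation}\label{eq:nu}
\nu(y)-\nu(x)\in\ell(G)\qquad\text{for all }x,y\in G.
\end{equation}

Take $x$ with $\ell_j(x)=\bar c_j-N$, and put $y=x+2Nw$. Then $\nu_j(x)=-1$ and
$\nu_j(y)=0$. For $i\neq j$ we have $\nu_i(x)=\nu_i(y)$, provided that
$\ell_i(x)-\bar c_i$ is not congruent modulo $p$ to an integer of absolute
value at most $N'$. If $\ell_i=\ell_j$, this holds by the choice of $O$. If
$\ell_i\neq\ell_j$ and $p$ is large, then $\ell_i$ and $\ell_j$ are linearly
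independent modulo $p$, and the condition fails for at most the proportion
$(2N'+1)/p$ of the possible residues of $x$. So for large $p$ we can choose $x$
such that $\nu(y)-\nu(x)$ is the $j$-th basis vector of $\Z^s$. By
(\ref{eq:nu}), $\ell$ is surjective.

Thus $s=n$, and after a change of basis the $\ell_j$ are the coordinate
functions. Replace each $S_j$ by $\{1,2,\ldots\}$. The new wall system is
pointed, so by Proposition \ref{prop:morita} the algebra $A$ is graded Morita
equivalent to $B=B_1\otimes\cdots\otimes B_n$, where $B_j$ is the GWA over
$K[h_j]$ with
\[Y_jX_j=(h_j-c_j)^{m_j},\qquad X_jY_j=(h_j-c_j-1)^{m_j}.\]
Hence $B$ has finite global dimension. So does $B_j$, because $B$ is free over
$B_j$ and contains it as a bimodule direct summand. A GWA of this form has
infinite global dimension if its defining polynomial has a multiple root
\cite{Ho}. Therefore all $m_j=1$, and $B$ is $\mathbb{A}_n$ with its standard
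gradation.

Finally, let $E$ be a graded invertible $A$-$B$-bimodule. An element of the
torus acts on $E$ through the gradation, compatibly with the automorphisms
$\alpha$ and $\beta$ by which it acts on $A$ and $B$. This gives
$[\alpha]=[E][\beta][E]^{-1}$ in $\Pic(\mathbb{A}_n)$.
\end{proof}

\begin{remark}
For $n=1$ one has $\Pic(\mathbb{A}_1)=\Aut(\mathbb{A}_1)$ by Stafford
\cite{St}, so the tori are conjugate under automorphisms. We do not prove this
stronger statement for $n\ge2$. It would follow from Theorem \ref{thm:Weyl} if
$\Pic(\mathbb{A}_n)=\Aut(\mathbb{A}_n)$.
\end{remark}

\end{document}
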